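\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\hat{F}_P}
\newcommand{\FQ}{\hat{F}_Q}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\bs}{\backslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Non-crossing partition models of Milnor fibers as retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F55; Secondary 52C35, 20F36}
\keywords{Milnor fibers, reflection groups, dual braid monoid,
non-crossing partitions}

\begin{abstract}
Brady, Falk and Watt used non-crossing partitions to model the Milnor fibers
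of the discriminant and of the arrangement of a finite real reflection group,
together with their monodromy. They deduced a small chain complex for the
integral homology of the first fiber. We give a simpler proof of these results.
Reducing length modulo the Garside element is a simplicial retraction of the
universal cover of the dual braid complex. Its image is therefore contractible,
and both models are free quotients of that image.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite irreducible real reflection group of rank $n$, acting on
$\C^n$, and let $Q$ be a product of linear forms, one for each reflecting
hyperplane. The invariant $Q^2$ descends to a polynomial $P$ on
$W\bs\C^n\cong\C^n$, the discriminant. The smooth hypersurfaces
$F_P=P^{-1}(1)$ and $F_Q=Q^{-1}(1)$ are the Milnor fibers \cite{Mi} of these
polynomials, and each carries a geometric monodromy of finite order.

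Brady, Falk and Watt \cite{BFW} built finite complexes $\FP$ and $\FQ$ from the
lattice $L$ of non-crossing partitions (NCPs) of $W$. They proved that these
have the homotopy types of $F_P$ and $F_Q$ and carry cyclic actions realizing
the monodromy. Their final theorem \cite[Theorem~6.4]{BFW} computes
$H_*(F_P;\Z)$ from the top homology groups of the truncations of $L$. Their
proof collapses an infinite complex onto $\FP$ along an acyclic matching, lifts
the collapse to obtain $\FQ$, and then presents $\FP$ as an iterated mapping
cone. Zhang \cite{Zh}, starting from these models, made the chain groups
explicit and treated the arrangement as well; see also \cite{LZ}.

We reprove the results of \cite{BFW} as Theorems~\ref{models}
and~\ref{homology}, using the fact that a retract of a contractible space is
contractible. The braid group of $W$ acts on two contractible spaces, one
combinatorial and one geometric. Each has a retraction given by a one-line
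formula. The quotients of the first retract are the two models, the quotients of
the second are the two fibers, and the same formulas give the monodromy. No
matching or collapse has to be constructed. The homology theorem then follows by
cancelling leading terms of cellular chains. The background results we assume,
listed in Section~\ref{background}, are also assumed in \cite{BFW}, and we use
no result proved there.

Several of the ideas have earlier sources. Passing to cosets of the Garside
element is due to Bestvina \cite[Section~2]{Bv}. Charney, Meier and Whittlesey
\cite[Section~3]{CMW} extended this to Garside groups and embedded the coset
complex by means of normal forms. We choose coset representatives by length
instead. This needs no normal forms and makes the embedding equivariant for the
kernel of the length homomorphism. The rotation of factorizations in
Proposition~\ref{retract} is a familiar device, found in \cite{Be06} and
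\cite[Section~7]{PS}. Section~\ref{fibers} adapts the classical use of scalar
multiplication to trivialize a Milnor fibration. Section~\ref{chains} uses the
same filtration as \cite{BFW}, but works directly with chains.

\section{A contractible NCP complex}

\subsection{Background}\label{background}
Write $T$ for the set of reflections of $W$, put $N=|T|$, and let $|w|$ be the
least number of reflections with product $w$. Declare $u\le w$ if
$|u|+|u^{-1}w|=|w|$. Choose a Coxeter element $\gamma$, of order $h$. Then
$|\gamma|=n$ and $nh=2N$. The interval $L=[e,\gamma]$ is graded by $|\cdot|$,
and its maximal chains are the sequences of partial products of the
factorizations $\gamma=t_1\cdots t_n$ with $t_i\in T$. Let
$L_{[1,p]}=\{w\in L: 1\le |w|\le p\}$, with order complex $|L_{[1,p]}|$.

Let $B$ be the group generated by symbols $[w]$, $w\in L$, with relations
$[u][u^{-1}w]=[w]$ for $u\le w$ in $L$. Put $\delta=[\gamma]$. The relations
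show that there are homomorphisms
\[
\ell\colon B\to\Z,\quad [w]\mapsto |w|,
\qquad\qquad
s\colon B\to W,\quad [w]\mapsto w .
\]
We call $\ell(g)$ the length of $g$. Let $X$ be the simplicial complex on the
vertex set $B$ with a simplex $\{g,g[w_1],\dots,g[w_k]\}$ for each $g\in B$ and
each chain $e<w_1<\dots<w_k$ in $L$. We denote this simplex by
$(g,e<w_1<\dots<w_k)$. Left multiplication is a free action of $B$ on $X$.
Finally, let $M\subset\C^n$ be the complement of the reflecting hyperplanes.

We rely on three published facts.

\begin{enumerate}
\item[(A)] The space $M$ is aspherical \cite{De}. The group $\pi_1(W\bs M)$,
based in a real chamber, is generated by the half-turns
\begin{equation}\label{half}
\tau\longmapsto y+e^{\pi i\tau}\alpha,\qquad 0\le\tau\le1,
\end{equation}
one for each wall, where $y$ is an interior point of the wall and $\alpha$ is a
short inward normal vector \cite{Br}. For a suitable chamber, sending the
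half-turn about the wall fixed by $t\in T$ to $[t]$ defines an isomorphism
$\pi_1(W\bs M)\cong B$ \cite{Be03,B,BW02}.

\item[(B)] The complex $X$ is contractible \cite{Be03,B,BW02}; see also
\cite[Theorem~3.1]{CMW}.

\item[(C)] The lattice $L$ is shellable \cite{ABW}, and hence so are its
rank-selected subposets \cite{Bj}. In particular,
$\tilde H_j(|L_{[1,p]}|;\Z)=0$ for $j<p-1$ and $0\le p<n$.
\end{enumerate}

\subsection{Reduction of length modulo $n$}
Since $\ell(\delta)=n$, each coset $g\langle\delta\rangle$ has exactly one
element with length in $\{0,\dots,n-1\}$, namely
\[
r(g)=g\,\delta^{-\lfloor \ell(g)/n\rfloor}.
\]

\begin{definition}
Let $Y$ be the full subcomplex of $X$ on the vertices $g$ with $0\le\ell(g)<n$.
\end{definition}

\begin{proposition}\label{retract}
The map $r$ is a simplicial retraction of $X$ onto $Y$. Hence $Y$ is
contractible.
\end{proposition}

\begin{proof}
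Clearly $r$ fixes the vertices of $Y$. The maximal simplices of $X$ are the sets
$\{g_0,\dots,g_n\}$ with $g_i=g_{i-1}[t_i]$, where $t_1\cdots t_n=\gamma$ is a
factorization into reflections. Given one, extend both sequences to all
$i\in\Z$ by the rules
\[
t_{i+n}=\gamma^{-1}t_i\gamma,\qquad g_i=g_{i-1}[t_i].
\]
As $t_i\gamma=\gamma t_{i+n}$, any $n$ consecutive $t_i$ have product $\gamma$.
So any $n+1$ consecutive $g_i$ form a simplex, and $g_{i+n}=g_i\delta$. Also
$\ell(g_i)=\ell(g_0)+i$. Thus $r$ sends every $g_i$ to one of the $n$
consecutive terms of lengths $0,\dots,n-1$, and these span a simplex of $Y$.
This shows that $r$ is simplicial, and contractibility follows from (B).
\end{proof}

\begin{corollary}\label{actY}
The formula $g*y=r(gy)$ defines a simplicial action of $B$ on $Y$, which on
$\ker\ell$ is left multiplication. The element $\delta^h$ acts trivially.
\end{corollary}

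\begin{proof}
Each map $y\mapsto r(gy)$ is simplicial. On vertices, the formula is the left
action of $B$ on the cosets of $\langle\delta\rangle$, written in terms of our
representatives. The subgroup $\ker\ell$ preserves this set of representatives.
Finally,
\[
[w]\delta=[w][w^{-1}\gamma][\gamma^{-1}w\gamma]=\delta[\gamma^{-1}w\gamma]
\qquad(w\in L),
\]
so $\delta^h$ is central and fixes every coset.
\end{proof}

\section{The Milnor fibers and their universal cover}\label{fibers}

\subsection{A logarithm of $Q$}
Write $Q=\prod_{t\in T}\lambda_t$, where $\lambda_t$ is a real linear form
vanishing on the hyperplane of $t$. We identify $F_P$ with
$W\bs\{x: Q(x)^2=1\}$. Since $Q$ has degree $N$, the geometric monodromies of
$F_P$ and $F_Q$ are induced by multiplication by $e^{\pi i/N}$ and
$e^{2\pi i/N}$ respectively.

Let $\rho\colon\Mt\to M$ be the universal cover. By (A), $\Mt$ is contractible
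and $B$ acts on it as the deck group over $W\bs M$, with
$\rho(gz)=s(g)\rho(z)$. Choose a continuous function $\theta\colon\Mt\to\C$ with
$Q\circ\rho=e^{\pi i\theta}$. The action $x\mapsto e^{\pi iu/N}x$ of $u\in\C$ on
$M$ commutes with $W$. By uniqueness of lifts, it lifts to an action
$z\mapsto\Phi_uz$ on $\Mt$ which commutes with $B$.

\begin{lemma}\label{log}
We have $\theta(\Phi_uz)=\theta(z)+u$ and $\theta(gz)=\theta(z)+\ell(g)$.
\end{lemma}

\begin{proof}
The two sides of the first equation agree at $u=0$ and differ by a continuous
function with values in $2\Z$, so they are equal.

As $Q^2$ is invariant, $\theta(gz)-\theta(z)$ is an integer. It is therefore
independent of $z$ and defines a homomorphism $B\to\Z$. Along the half-turn
\eqref{half} about the wall of $t$, the argument of $\lambda_t$ grows by $\pi$.
Every other factor of $Q$ is real at both ends and has nonzero real part
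throughout, so its argument has no net change. Thus the homomorphism takes the
value $1$ on each generator in (A), as does $\ell$.
\end{proof}

\subsection{The level set $\theta=0$}
Put $E=\theta^{-1}(0)$, and consider the normal subgroups
\[
G_P=\ker\ell,\qquad G_Q=\ker\ell\cap\ker s
\]
of $B$. Fix a reflection $t\in L$ and let $a=[t]^{-1}$, so that $\ell(a)=-1$
and $s(a^2)=e$. By Lemma~\ref{log}, the formula $g*z=\Phi_{-\ell(g)}\,gz$
defines an action of $B$ on $E$. On $\ker\ell$ it is the deck action.

\begin{proposition}\label{geom}
The space $E$ is contractible, with $G_P\bs E=F_P$ and $G_Q\bs E=F_Q$. Under
$*$, the element $a$ induces the geometric monodromy of $F_P$, and $a^2$ induces
that of $F_Q$.
\end{proposition}

\begin{proof}
The map $z\mapsto\Phi_{-\theta(z)}z$ retracts $\Mt$ onto $E$, so $E$ is
contractible.

We have $F_P=B\bs\theta^{-1}(\Z)$ and $F_Q=(\ker s)\bs\theta^{-1}(2\Z)$. By
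Lemma~\ref{log}, the powers of $a$ permute the levels $\theta^{-1}(m)$,
$m\in\Z$, transitively, and the powers of $a^2\in\ker s$ do the same for
$m\in2\Z$. The stabilizer of the level $E$ is $G_P$ in $B$, and is $G_Q$ in
$\ker s$. This identifies the two quotients. Lastly,
$\rho(a*z)=e^{\pi i/N}t\rho(z)$ and $\rho(a^2*z)=e^{2\pi i/N}\rho(z)$.
\end{proof}

\section{NCP models for the two Milnor fibers}

\begin{definition}
Put $\FP=G_P\bs Y$ and $\FQ=G_Q\bs Y$. Let $\mu_P$ and $\mu_Q$ be the cellular
automorphisms of these complexes induced, under $*$, by $a$ and $a^2$
respectively.
\end{definition}

The $G_P$-orbit of a simplex $(g,e<w_1<\dots<w_k)$ is specified by the chain and
the integer $m=\ell(g)$. So the cells of $\FP$ are the pairs
\begin{equation}\label{cells}
(m,\,e<w_1<\dots<w_k),\qquad 0\le m<n-|w_k|,
\end{equation}
where $w_0=e$. Omitting the vertex $g[w_i]$, $i\ge1$, deletes $w_i$ from the
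chain. Omitting $g$ gives the face
\begin{equation}\label{top}
(m+|w_1|,\,e<w_1^{-1}w_2<\dots<w_1^{-1}w_k).
\end{equation}
A cell of $\FQ$ carries the extra label $w=s(g)$, which can be any element of
$W$ with determinant $(-1)^m$, and which becomes $ww_1$ in the face \eqref{top}.
Such a cell is determined by its vertices $(m+|w_i|,ww_i)$, $0\le i\le k$, so
$\FQ$ is simplicial. Thus $\FP$ and $\FQ$ are exactly the finite
$(n-1)$-dimensional complexes of \cite[Sections~4 and~5]{BFW}.

\begin{theorem}\label{models}
The complexes $\FP$ and $\FQ$ are classifying spaces for $G_P$ and $G_Q$, and
are strong deformation retracts of $G_P\bs X$ and $G_Q\bs X$. There are homotopy
equivalences $\FP\simeq F_P$ and $\FQ\simeq F_Q$ under which $\mu_P$ and $\mu_Q$
correspond, up to homotopy, to the geometric monodromies. Moreover $\mu_P^{2N}$
and $\mu_Q^{N}$ are identity maps.
\end{theorem}

\begin{proof}
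Let $G$ be $G_P$ or $G_Q$. Triangulate the smooth manifold $G\bs E$ and lift the
triangulation to $E$. Then $X$, $Y$, $E$ and $Y\times E$ are contractible CW
complexes on which $G$ acts, freely permuting the cells. So all four quotients
are classifying spaces for $G$, and each of the natural maps
\[
G\bs X\ \longleftarrow\ G\bs Y\ \longleftarrow\ G\bs(Y\times E)\
\longrightarrow\ G\bs E
\]
is a homotopy equivalence. The left-hand map is the inclusion of a subcomplex,
which is therefore a strong deformation retract. The other two maps commute with
the action $*$ of $B/G$, taken diagonally on the product. Now
Proposition~\ref{geom} gives the second assertion. For the last, observe that
$a^{2N}\delta^h\in G_Q\subseteq G$, while $\delta^h$ acts trivially on $Y$.
\end{proof}

\begin{remark}
The monodromy formulas of \cite{BFW} can be read off from $r$. Translation by
$a$ lowers all lengths by one, after which $r$ moves only a vertex $g$ of length
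$-1$, replacing it by $g\delta$. So $\mu_P$ changes $m$ to $m-1$ in
\eqref{cells} when $m>0$. When $m=0$ and $k\ge1$, the image of the cell is
\[
(|w_1|-1,\ e<w_1^{-1}w_2<\dots<w_1^{-1}w_k<w_1^{-1}\gamma),
\]
and the vertex $(0,e)$ goes to $(n-1,e)$. Likewise $\mu_Q$ sends the vertex
$(m,w)$ to $(m-2+jn,\,w\gamma^j)$, with $j$ chosen so that $0\le m-2+jn<n$.
\end{remark}

\begin{example}
If $W$ is dihedral, then $Y$ is the $N$-regular tree, with vertices of lengths
$0$ and $1$ alternating. Its quotient $\FP$ consists of two vertices joined by
$N$ edges, and $\FQ$ is the complete bipartite graph $K_{N,N}$.
\end{example}

\section{Homology of $\FP$}\label{chains}

Set $p=n-1-m$ in \eqref{cells}. A $k$-cell of $\FP$ is then an integer $p$, with
$0\le p<n$, together with a $k$-element chain in $L_{[1,p]}$, which is empty if
$k=0$. So the cellular chain groups of $\FP$ are
\[
C_k=\bigoplus_{p=k}^{n-1}C_k^p,\qquad C^p_k=\tilde C_{k-1}(|L_{[1,p]}|),
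\]
where $\tilde C$ denotes augmented simplicial chains. We call $p$ the
\emph{weight}. By the description of faces above, the cellular boundary is
\[
\partial=\Omega-d .
\]
Here $d$ is the augmented simplicial boundary of $|L_{[1,p]}|$, and preserves
weight. The map $\Omega$ is zero on $C_0$ and is otherwise given by
\[
\Omega(w_1<\dots<w_k)=(w_1^{-1}w_2<\dots<w_1^{-1}w_k).
\]
It lowers weight by $|w_1|\ge1$.

By (C), every $d$-cycle in $C_k^p$ with $p>k$ is a $d$-boundary. For $p=k$, the
$d$-cycles form the top homology group
\[
D_k=\ker\bigl(d|_{C_k^k}\bigr)=\tilde H_{k-1}(|L_{[1,k]}|).
\]
In particular $D_0=\Z$. We put $D_k=0$ for $k\ge n$.

\begin{lemma}\label{reduce}
If $c\in C_k$ and $\partial c\in C_{k-1}^{k-1}$, then
$c\in D_k+\partial C_{k+1}$.
\end{lemma}

\begin{proof}
Suppose $c\neq0$, and let $c^p$ be its nonzero component of greatest weight, so
that $p\ge k$. The weight $p$ component of $\partial c$ is $-dc^p$, whence
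$dc^p=0$. If $p=k$, then $c=c^p\in D_k$. If $p>k$, then $c^p=db$ for some
$b\in C^p_{k+1}$. The chain $c+\partial b=c-c^p+\Omega b$ has the same boundary
as $c$ and involves only weights less than $p$. Induction on $p$ finishes the
proof.
\end{proof}

\begin{theorem}\label{homology}
The groups $D_p=\tilde H_{p-1}(|L_{[1,p]}|)$, $0\le p<n$, form a chain complex
with boundary map $\Omega$, and
\[
H_*(D,\Omega)\cong H_*(\FP;\Z)\cong H_*(F_P;\Z).
\]
\end{theorem}

\begin{proof}
If $z\in D_k$, then $\partial z=\Omega z$ lies in $C_{k-1}^{k-1}$, and the weight
$k-1$ component of $\partial\partial z=0$ gives $d\Omega z=0$. So $(D,\Omega)$ is
a subcomplex of $(C,\partial)$.

By Lemma~\ref{reduce}, every cycle of $C$ is homologous to a cycle of $D$. If
$z\in D_{k-1}$ equals $\partial c$ for some $c\in C_k$, the same lemma gives
$c=z'+\partial b$ with $z'\in D_k$, and then $z=\partial z'$. Hence the
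inclusion $D\subseteq C$ induces an isomorphism on homology. The second
isomorphism comes from Theorem~\ref{models}.
\end{proof}

\begin{remark}
The argument applies unchanged to $\FQ$, because $d$ does not affect the label
$w$. Hence $H_*(F_Q;\Z)$ is computed by the groups $\Z[W_p]\otimes D_p$, where
$W_p=\{w\in W:\det w=(-1)^{n-1-p}\}$, with boundary induced by
$w\otimes\sigma\mapsto ww_1\otimes\Omega\sigma$ for
$\sigma=(w_1<\dots<w_p)$. Complexes of this kind for the arrangement are due to
Zhang \cite{Zh}.
\end{remark}

\end{document}
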